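\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\D}{\Delta}
\newcommand{\n}{\nabla}
\newcommand{\e}{\varepsilon}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cJ}{\mathcal{J}}

\begin{document}

\title[Blow-up for wave equations of mean field type]{Finite time blow-up in the supercritical and critical cases for wave equations of mean field type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Mean field equation, sinh-Gordon equation, Toda system, wave equation, finite time blow-up}
\subjclass[2020]{35L71, 35B44, 35J61, 35R01}

\begin{abstract}
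The wave flow of the asymmetric sinh-Gordon mean field equation on a closed surface is globally defined when both parameters lie below the Moser--Trudinger thresholds. We prove that these thresholds are sharp. If either one is exceeded, then on every surface and for all positive weights there are smooth solutions which blow up in finite time at any prescribed point. The same holds for Toda systems. The blow-up is self-similar, its mass is not quantized, and its profile is an even solution of the stationary mean field equation on the sphere.

For the scalar equation on the round sphere we also construct finite energy blow-up at the critical parameter. Consequently, all finite energy solutions of the Chanillo--Yung equation are global if and only if the parameter is subcritical.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the evolution problem
\begin{equation}\label{eq}
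\partial_t^2u-\D u=\rho_1\left(\frac{h_1e^{u}}{\int_M h_1e^{u}\,dV_g}-1\right)-a\rho_2\left(\frac{h_2e^{-au}}{\int_M h_2e^{-au}\,dV_g}-1\right).
\end{equation}
Here $(M,g)$ is a closed connected surface of unit area, $a>0$, $\rho_1,\rho_2\ge0$, and $h_1,h_2$ are smooth positive functions.

The stationary solutions of \eqref{eq} describe statistical equilibria of point vortices with intensities $1$ and $-a$, see \cite{ons,ss}. They are the critical points of
$$
J_\rho(u)=\frac12\int_M|\n u|^2\,dV_g-\rho_1\log\int_M h_1e^{u-\bar u}\,dV_g-\rho_2\log\int_M h_2e^{-a(u-\bar u)}\,dV_g,
$$
where $\bar u$ is the mean of $u$. The Moser--Trudinger inequality of \cite{ors} shows that $J_\rho$ is coercive modulo constants when
\begin{equation}\label{sub}
\rho_1<8\pi,\qquad \rho_2<\frac{8\pi}{a^2}.
\end{equation}
Jevnikar \cite{jev} studied the stationary problem beyond this range, analyzing the local blow-up masses and producing solutions by min-max methods. For the related Toda system, the supercritical stationary theory now includes general existence theorems \cite{bjmr} and a degree formula \cite{llwyz}.

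\medskip

Much less is known about the dynamics. By the Moser--Trudinger inequality, the right-hand side of \eqref{eq} is Lipschitz from bounded subsets of $H^1(M)$ to $L^2(M)$. Hence all data in $H^1\times L^2$ generate a unique maximal \emph{finite energy solution}, along which $\frac12\|\partial_tu\|_2^2+J_\rho(u)$ is conserved. Smooth data give smooth solutions. We say that a solution \emph{blows up} if its lifespan is finite. Conservation of energy excludes this under \eqref{sub}.

The scalar equation on the unit sphere,
\begin{equation}\label{cy}
\partial_t^2u-\D u=\rho\left(\frac{e^u}{\int_{\Sp^2}e^u\,dV}-\frac1{4\pi}\right),
\end{equation}
was introduced by Chanillo and Yung \cite{cy}, whose parameter is $\alpha=\rho/8\pi$. They proved global existence for $\rho<8\pi$ and a blow-up criterion for $8\pi\le\rho<16\pi$. Ao, Jevnikar and Yang \cite{ajy} extended this theory to the sinh-Gordon equation and to Toda systems on arbitrary surfaces. At and above the thresholds these results are conditional: a solution with finite lifespan must concentrate. As far as we know, no such solution has been found, for any surface or any parameters. Since the right-hand side of \eqref{eq} is always bounded in $L^1$, it is not evident that one exists.

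Our first result settles this question in the whole supercritical range.

\begin{theorem}\label{th:main}
Suppose $\rho_1>8\pi$ or $\rho_2>8\pi/a^2$. For any $(M,g)$, any $h_1,h_2$ and any $p\in M$, equation \eqref{eq} has a smooth solution which blows up in finite time at $p$.

In particular, if $\rho_1\ne8\pi$ and $\rho_2\neq8\pi/a^2$, then all smooth solutions of \eqref{eq} are global if and only if \eqref{sub} holds.
\end{theorem}

We prove a more precise statement for the system
\begin{equation}\label{sys}
\partial_t^2u_i-\D u_i=\sum_{j=1}^n a_{ij}\rho_j(\mu_j-1),\qquad \mu_j=\frac{h_je^{u_j}}{\int_Mh_je^{u_j}\,dV_g},\qquad i=1,\dots,n.
\end{equation}

\begin{theorem}\label{th:sys}
Suppose $\rho:=a_{11}\rho_1>8\pi$ and $a_{i1}\le0$ for $i\ge2$. There are $\gamma>4$ and a smooth radial function $U$ on $\R^2$ with $\int_{\R^2}e^U=\rho$, both depending only on $\rho$, with the following property. For every $p\in M$ and every small $T>0$, system \eqref{sys} has a smooth solution on $[0,T)\times M$ such that, as $\tau=T-t\to0$,
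\begin{enumerate}
\item $u_i(t,x)=-\dfrac{a_{i1}}{a_{11}}\,\gamma\log\big(\tau+d(x,p)\big)+O(1)$ uniformly on $M$;
\item $\rho\,\tau^2\mu_1(t,\exp_p\tau y)\to e^{U(y)}$ locally uniformly, and hence $\mu_1\rightharpoonup\delta_p$;
\item $\|\n u_1(t)\|_2^2=(2\pi\gamma^2+o(1))|\log\tau|$.
\end{enumerate}
\end{theorem}

This applies to every Toda system in which some $\rho_i$ exceeds $4\pi$. For $SU(n+1)$ this is again the Moser--Trudinger threshold \cite{jw}. In contrast with the stationary problem, the concentrated mass $\rho$ can be any number greater than $8\pi$.

At the threshold a different mechanism is needed.

\begin{theorem}\label{th:crit}
For $\rho=8\pi$, equation \eqref{cy} has an axially symmetric finite energy solution on some interval $[0,T)$ such that, as $t\to T$, the measures $e^u\,dV/\int e^u\,dV$ converge to a Dirac mass and
$$
C^{-1}|\log(T-t)|^{5/4}\le\|\n u(t)\|_2^2\le C|\log(T-t)|^{5/4}.
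$$
\end{theorem}

\begin{corollary}
Let $\rho\ge0$. All finite energy solutions of \eqref{cy} are global if and only if $\rho<8\pi$.
\end{corollary}

We do not treat the critical lines of \eqref{eq} on a general surface, and the solution in Theorem \ref{th:crit} is not claimed to be smooth.

\medskip

Theorem \ref{th:sys} rests on a link with the stationary theory. Inside the light cone, the equation for a self-similar profile is the mean field equation on a hemisphere, and smoothness across the cone is the Neumann condition on the equator. Profiles are therefore \emph{even} solutions on $\Sp^2$. Such solutions were studied in \cite{lin,det}. What we need is that their continuations outside the cone realize every mass $\rho>8\pi$.

We then transplant a profile to $M$. In similarity variables the linearized flow is a compact perturbation of a decaying one, so its instabilities can be removed by a finite-dimensional correction of the data. This principle is familiar from the stability theory of self-similar blow-up, see \cite{don}. We implement it through a convolution equation, which requires no knowledge of the spectrum.

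For Theorem \ref{th:crit} we let a singular free wave act on a stationary bubble and solve backwards from the blow-up time. Blow-up driven by a prescribed radiation was constructed for other equations in \cite{kst,jen,jlr}, and the backward compactness argument goes back to \cite{mer}. The corrected virial functional is modeled on \cite{rs,jl}. The specific feature here is that the second moment of the Liouville bubble diverges logarithmically. This amplifies the force exerted by the radiation, and the bubble collapses faster than any power of $T-t$.

\medskip

Section \ref{s:prof} constructs the profiles and Section \ref{s:lin} studies the linearized problem. Theorems \ref{th:main} and \ref{th:sys} are proved in Section \ref{s:super}, and Theorem \ref{th:crit} in Section \ref{s:crit}.

\medskip

\begin{center}\textbf{Notation}\end{center}

The equations are reversible in time. From now on $t$ denotes the time remaining before blow-up, so that solutions are defined on $(0,T]$ and become singular as $t\downarrow0$. We put $\Box=\partial_t^2-\D$. The letters $C,c$ denote positive constants, and $A\asymp B$ means $cB\le A\le CB$.

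\section{Self-similar profiles}\label{s:prof}

\begin{proposition}\label{p:prof}
For every $\rho>8\pi$ there are $\gamma>4$ and a smooth radial function $U$ with $\int_{\R^2}e^U=\rho$ such that
\begin{equation}\label{Phi}
\Phi(t,x)=-\gamma\log t+U(x/t)\qquad\text{solves}\qquad \Box\Phi=t^{-2}e^{U(x/t)}
\end{equation}
in $(0,\infty)\times\R^2$. Moreover $y\cdot\n U(y)\to-\gamma$ as $|y|\to\infty$, and
\begin{equation}\label{decay}
U(y)=-\gamma\log(1+|y|)+O(1),\qquad |\n^kU(y)|\le C(1+|y|)^{-k},\quad k=1,2.
\end{equation}
\end{proposition}

With $r=|y|$, equation \eqref{Phi} reads
$$
(1-r^2)U''+(r^{-1}-2r)U'+e^U=\gamma .
$$
Write $U=\log\gamma+v$. Put $r=\sin\theta$ for $r\le1$ and $r=\cosh\tau$ for $r\ge1$. The equation becomes
\begin{align}
(\sin\theta\,v_\theta)_\theta&=-\gamma\sin\theta\,(e^v-1),\label{in}\\
(\cosh\tau\,v_\tau)_\tau&=\gamma\cosh\tau\,(e^v-1).\label{out}
\end{align}
Equation \eqref{in} is the axially symmetric form of $\D v+\gamma(e^v-1)=0$ on $\Sp^2$. We will use the following theorem: \emph{for $2<\gamma\le4$ the latter equation has only the solution $v=0$} \cite{gm}. The axially symmetric case, which is all we need, goes back to \cite{gw,lin}.

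For $s,\gamma>0$ let $v$ be the solution of \eqref{in} with $v(0)=s$ and $v_\theta(0)=0$. It exists on $[0,\pi)$, because $\frac12v_\theta^2+\gamma(e^v-v)$ has derivative $-\cot\theta\,v_\theta^2$. Set
$$
m=-\sin\theta\,v_\theta,\qquad\text{so that}\qquad m_\theta=\gamma\sin\theta\,(e^v-1).
$$
Then $m>0$ for small $\theta>0$. Let $\Theta(s,\gamma)$ be the first positive zero of $m$, or $3\pi/4$ if there is no earlier one. At a first zero we have $v\le0$, and $v\neq0$ by uniqueness. So this zero is simple and $\Theta$ is continuous.

\begin{lemma}\label{l:theta}
We have $\Theta>\pi/2$ for $2\le\gamma\le4$. There is $\Gamma$, independent of $s$, such that $\Theta<\pi/2$ for $\gamma\ge\Gamma$.
\end{lemma}

\begin{proof}
For $\gamma=2$ the solution is $v=-2\log(\cosh\frac s2-\sinh\frac s2\cos\theta)$, so $\Theta=3\pi/4$. If $\Theta=\pi/2$, reflection in the equator gives a nonconstant solution on $\Sp^2$. This is impossible for $2<\gamma\le4$, and the first assertion follows by continuity.

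Suppose now that $\Theta\ge\pi/2$, so that $v$ decreases on $[0,\pi/2]$. Let $H=\gamma\sin^2\theta\,(e^v-1-v)\ge0$. As long as $v\ge0$,
$$
\Big(H+\frac{m^2}2\Big)_\theta=2\gamma\sin\theta\cos\theta\,(e^v-1-v)\le2m_\theta ,
$$
and hence $m\le4$. Once $v<0$ the function $m$ decreases. Thus $m\le4$ on $[0,\pi/2]$.

Assume that $\gamma$ exceeds the first Dirichlet eigenvalue of the cap $\{\theta<\pi/6\}$. Since $\D v+\gamma v\le0$, we must have $v(\pi/6)\le0$. Put $d=-v(\pi/3)>0$. As $m$ decreases on $[\pi/6,\pi/2]$ and $m(\pi/2)\ge0$, we obtain
$$
m(\pi/3)\ge\frac\gamma2(1-e^{-d}),\qquad d\ge\frac12m(\pi/3).
$$
Therefore $\gamma(1-e^{-d})\le\min(8,4d)$, which forces $\gamma\le16$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:prof}]
Let $\mathcal Z=\{(s,\gamma):\ s>0,\ 4\le\gamma\le\Gamma,\ \Theta=\pi/2\}$. On this set $\gamma>4$.

\smallskip
\noindent\textbf{Step 1: each point of $\mathcal Z$ gives a profile.} The function $v$ is analytic and even in $\cos\theta$ near the equator. It is therefore analytic in $\cos^2\theta=1-r^2$. Its continuation to $r>1$ is the solution of \eqref{out} with $v_\tau(0)=0$ and initial value $v_0:=v|_{\theta=\pi/2}<0$. This solution is global and decreasing, and
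\begin{equation}\label{vt}
v_\tau=-\gamma\tanh\tau+\frac{\gamma}{\cosh\tau}\int_0^\tau e^v\cosh\tau'\,d\tau'\le-\gamma(1-e^{v_0})\tanh\tau .
\end{equation}
By the inequality, $e^v$ decays exponentially in $\tau$. By the equality, so does $v_\tau+\gamma$. Together with \eqref{out}, this gives the asserted behavior of $U$, locally uniformly on $\mathcal Z$. In particular the mass
$$
\varrho(s,\gamma)=\int_{\R^2}e^U=2\pi\gamma\int_0^{\pi/2}e^v\sin\theta\cos\theta\,d\theta+2\pi\gamma\int_0^\infty e^v\cosh\tau\sinh\tau\,d\tau
$$
is finite and continuous on $\mathcal Z$.

\smallskip
\noindent\textbf{Step 2: the limits of the mass.} If $s\to0$ in $\mathcal Z$, then $v\to0$ locally uniformly in $r$, and so $\varrho\to\infty$.

Let $s\to\infty$ in $\mathcal Z$ and put $\e=e^{-s/2}$. Along a subsequence $\gamma\to\gamma_\infty$, and as a function of $\theta=\e\xi$,
$$
v(\e\xi)-s\to-2\log(1+\gamma_\infty\xi^2/8)\qquad\text{locally uniformly}.
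$$
Let $N(\theta)=\gamma\int_0^\theta e^v\sin\theta'\,d\theta'=m+\gamma(1-\cos\theta)$. Then $N(R\e)\to4-O(R^{-2})$ for fixed large $R$. Hence $m\ge3$ on $[R\e,\theta_0]$, where $\theta_0>0$ depends only on $\Gamma$. Integrating $v_\theta\le-3/\theta$ there, and using monotonicity beyond $\theta_0$, we find
$$
e^v\le\frac{C\e}{R\theta^3}\qquad\text{on }[R\e,\pi/2].
$$
So $v_0\to-\infty$ and $N(\pi/2)-N(R\e)\le CR^{-2}$. The first term of $\varrho$ therefore tends to $8\pi$. By \eqref{vt} we eventually have $e^v\le e^{v_0}\cosh^{-3}\tau$ for $r\ge1$, so the second term tends to zero. Thus $\varrho\to8\pi$.

\smallskip
\noindent\textbf{Step 3.} By Lemma \ref{l:theta}, the closed set $\mathcal Z$ separates the bottom from the top of every rectangle $[s_0,s_1]\times[4,\Gamma]$. It therefore contains a connected set joining the other two sides. For $s_0$ small and $s_1$ large, $\varrho$ takes the value $\rho$ on this set.
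\end{proof}

\section{The linearized problem}\label{s:lin}

Fix $\rho>8\pi$ and the profile $U$. We use normal coordinates $x$ at $p$ and two cut-off functions $\chi,\tilde\chi$ supported in the chart, with $\chi=1$ near $p$ and $\tilde\chi=1$ on the support of $\chi$. In this section and the next, $\|\cdot\|$ is the norm of $H^1(\R^2)$ or the corresponding operator norm.

The linearization of $\omega\mapsto\rho e^{U+\omega}/\int e^{U+\omega}$ at zero is
$$
\cV\omega=e^U\Big(\omega-\frac1\rho\int_{\R^2}e^U\omega\Big).
$$
By \eqref{decay} and Morrey's inequality
\begin{equation}\label{morrey}
|\omega(y)-\omega(0)|\le C|y|^{1/2}\|\n\omega\|_4,
\end{equation}
we have $\|\cV\omega\|\le C\|\n\omega\|_4$. Moreover, $\cV\omega_k\to\cV\omega$ in $H^1$ whenever $\n\omega_k$ is bounded in $L^4$ and converges to $\n\omega$ in $L^4_{loc}$.

For a function $\phi$ on $M$ and $t\le1$ put $(\mathcal L_t\phi)(y)=\tilde\chi(ty)\big(\phi(ty)-\phi(0)\big)$. Since $H^{3/2}(M)\subset W^{1,4}(M)$,
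\begin{equation}\label{Lt}
\|\n\mathcal L_t\phi\|_4\le Ct^{1/2}\|\phi\|_{H^{3/2}}.
\end{equation}
Let $S(\tau)=\sin(\tau\sqrt{-\D})/\sqrt{-\D}$ on $M$, and let $S_0(\tau)$ be the same operator on $\R^2$. Given $f:(0,\infty)\to H^1(\R^2)$ vanishing for $t>1$, define
\begin{equation}\label{w}
w(t)=\int_t^\infty S(s-t)\big[\chi\,s^{-2}f(s,\cdot/s)\big]\,ds .
\end{equation}
Then $\Box w=\chi\,t^{-2}f(t,x/t)$. By scaling and interpolation,
\begin{equation}\label{scal}
\big\|S(s-t)[\chi\,s^{-2}f(s,\cdot/s)]\big\|_{H^{1+\sigma}}\le Cs^{-1-\sigma}\|f(s)\|,\qquad0\le\sigma\le1 .
\end{equation}
We have to solve linear equations involving the operator
$$
K_gf(t):=\cV\mathcal L_tw(t)=\int_t^\infty k_s(t/s)f(s)\,\frac{ds}s .
$$
Its kernel is $k_s(\lambda)f=\cV\big[\tilde\chi(\lambda s\,\cdot)\,(W_s(\lambda\,\cdot)-W_s(0))\big]$, where $W_s$ is the value at time $1-\lambda$ of the free wave on $(M,s^{-2}g)$ with data $(0,\chi(s\,\cdot)f)$. The flat model is
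$$
Kf(t)=\int_t^\infty k(t/s)f(s)\,\frac{ds}s,\qquad k(\lambda)f=\cV\big[(S_0(1-\lambda)f)(\lambda\,\cdot)\big].
$$

\begin{lemma}\label{l:k}
For $\lambda,s\in(0,1]$ we have $\|k(\lambda)\|+\|k_s(\lambda)\|\le C\lambda^{1/2}$. The operators $k(\lambda)$ are compact and depend continuously on $\lambda$ in norm. For each $\lambda$, $\|k_s(\lambda)-k(\lambda)\|\to0$ as $s\to0$.
\end{lemma}

\begin{proof}
The bound for $k_s$ follows from \eqref{Lt} and \eqref{scal} with $\sigma=1/2$. The bound for $k$ holds because $S_0(1-\lambda)$ is uniformly bounded from $H^1$ to $H^2\subset W^{1,4}$.

Let $f_j\rightharpoonup f$ in $H^1$ and $\lambda_j\to\lambda$. Then $S_0(1-\lambda_j)f_j\rightharpoonup S_0(1-\lambda)f$ in $H^2$, and the convergence is strong in $W^{1,4}_{loc}$. Hence $k(\lambda_j)f_j\to k(\lambda)f$ strongly. This gives compactness and continuity in norm.

Let also $s_j\to0$. The rescaled metrics converge smoothly to the flat one on compact sets. By the energy estimate and uniqueness for the flat equation, the corresponding functions $W_{s_j}$ converge to $S_0(1-\lambda)f$ weakly in $H^2_{loc}$, with gradients bounded in $L^4$. Hence $k_{s_j}(\lambda)f_j\to k(\lambda)f$ strongly. Since $k(\lambda)$ is compact, the last assertion follows.
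\end{proof}

For $\nu<1/2$ let $Y$ be the Hilbert space with norm
$$
\|f\|_Y^2=\int_0^\infty t^{-2\nu}\|f(t)\|^2\,\frac{dt}t .
$$
Let $\mathbf 1_T$ be multiplication by the indicator function of $(0,T)$, and put $Y_T=\mathbf 1_TY$. By Young's inequality $K$ is bounded on $Y$. By Lemma \ref{l:k} and dominated convergence,
\begin{equation}\label{close}
\|K_g-K\|_{Y_T\to Y}\le\int_0^1\sup_{s\le T}\|k_s(\lambda)-k(\lambda)\|\,\lambda^{-\nu}\,\frac{d\lambda}\lambda\to0\qquad\text{as }T\to0 .
\end{equation}

The operator $I-K$ need not be onto on $Y_T$. The next result compensates for this with smooth sources acting before the initial time.

\begin{proposition}\label{p:inv}
There are $\nu\in(\frac14,\frac12)$ and $\ell>1$ with the following property. For every $T>0$ there are a finite-dimensional space $Z_T\subset C_c^\infty((T,\ell T)\times\R^2)$ and a linear map $R_T:Y_T\to Y_T\oplus Z_T$, with norm independent of $T$, such that $\mathbf 1_T(I-K)R_T=I$.
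\end{proposition}

\begin{proof}
The Mellin transform turns $K$ into multiplication by
$$
\hat k(z)=\int_0^1k(\lambda)\lambda^{-z}\,\frac{d\lambda}\lambda .
$$
This is a holomorphic family of compact operators for $\operatorname{Re}z<1/2$, and its norm tends to zero as $\operatorname{Re}z\to-\infty$. By the analytic Fredholm theorem, $I-\hat k(z)$ is invertible outside a discrete set. Choose $\nu\in(\frac14,\frac12)$ so that the line $\operatorname{Re}z=\nu$ avoids this set. By the Riemann--Lebesgue lemma the inverse is uniformly bounded on this line. Plancherel's theorem shows that $I-K$ has a bounded inverse $B$ on $Y$.

Put $P_-=\mathbf 1_1$ and $P_+=I-P_-$. We claim that $P_-KP_+$ is compact. After conjugation by $t^\nu$, the operator $K$ is a convolution in $\log t$ with an integrable kernel whose values are compact operators. Approximate this kernel in $L^1$ by finite sums of operators of finite rank with scalar coefficients in $C_c(\R)$. For such a kernel $P_-KP_+$ is Hilbert--Schmidt, and the claim follows.

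There is therefore a finite-dimensional space $Z_1\subset C_c^\infty((1,\infty)\times\R^2)$ whose orthogonal projection $P$ satisfies $\|P_-K(P_+-P)B\|_{Y\to Y}\le1/2$. On $Y_1$ we have
$$
P_-(I-K)(P_-+P)B=I+P_-K(P_+-P)B ,
$$
and the right-hand side is invertible. This gives $R_1$. The general case follows by the dilation $f(t)\mapsto f(t/T)$, which commutes with $K$ and multiplies all norms by the same constant.
\end{proof}

\section{Blow-up in the supercritical case}\label{s:super}

\begin{proof}[Proof of Theorem \ref{th:sys}]
Put $c_i=a_{i1}/a_{11}$, so that $c_1=1$ and $c_i\le0$ for $i\ge2$. It is enough to solve \eqref{sys} without the constant terms on the right-hand side, and then to subtract from each $u_i$ its spatial mean.

\smallskip
\noindent\textbf{Step 1: the ansatz.} Let $u_*=\tilde\chi\Phi$ and
$$
E=\Box u_*-\chi\,t^{-2}e^{U(x/t)},
$$
where $\Box$ now refers to $g$. Write $r=|x|$. By \eqref{decay}, $\Phi=-\gamma\log(t+r)+O(1)$ and $|\n^k\Phi|\le C(t+r)^{-k}$ for $k=1,2$. On radial functions, $\D_g$ differs from the flat Laplacian by $\beta\,\partial_r$, where $|\beta|\le Cr$ and $|\n\beta|\le C$. Hence $|E|\le C$ and $|\n E|\le C/(t+r)$, so that
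\begin{equation}\label{E}
\|E(t)\|_{H^1(M)}\le C|\log t|^{1/2}.
\end{equation}
We look for a solution on $(0,T]$ of the form
$$
u_i=c_i(u_*+w)+z_i ,
$$
where $w$ is given by \eqref{w}. The unknowns are $f\in Y_T\oplus Z_T$ and $z\in C((0,T];H^{3/2}(M))^n$. They range over the ball $\mathcal B$ defined by
$$
\|f\|_Y+\sup_t\|z(t)\|_{H^{3/2}}\le1 .
$$
All Lipschitz constants below refer to this norm. Since $\frac14<\nu<\frac12$, estimate \eqref{scal} and the Cauchy--Schwarz inequality give
\begin{equation}\label{west}
\|w(t)\|_{H^{5/4}}\le C\|f\|_Y,\qquad\|w(t)\|_{H^{3/2}}\le Ct^{\nu-1/2}\|f\|_Y .
\end{equation}
In particular $w$ and $z$ are bounded in the algebra $H^1\cap L^\infty$.

\smallskip
\noindent\textbf{Step 2: the concentrating density.} Set
$$
\omega=\mathcal L_t(w+z_1+\log h_1),\qquad \zeta=t^{\gamma-2}e^{-(w+z_1+\log h_1)(t,p)}\int_Mh_1e^{u_1}\,dV_g .
$$
On the support of $\chi$ we then have
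\begin{equation}\label{F}
\rho\mu_1=t^{-2}\big(e^U+\mathcal F\big)(x/t),\qquad\text{where}\quad\mathcal F=\frac\rho\zeta\,e^{U+\omega}-e^U .
\end{equation}
By \eqref{Lt} and \eqref{west}, $\|\omega\|_\infty\le C$ and $\|\n\omega\|_4\le Ct^\nu$. Since $dV_g=(1+O(r^2))\,dx$ and $\gamma>4$,
$$
\zeta=\int_{\R^2}e^{U+\omega}+O(t^2).
$$
Now expand $\mathcal F$ in $\omega$. By \eqref{morrey} and $\omega(0)=0$,
$$
|e^\omega-1-\omega|\le Ct^{2\nu}|y|,\qquad|\n(e^\omega-1-\omega)|\le Ct^\nu|y|^{1/2}|\n\omega| .
$$
Since $(1+|y|)e^U\in L^1\cap L^\infty$ and $\n U$ is bounded, it follows that
$$
\|\mathcal F-\cV\omega\|\le Ct^{2\nu}.
$$
The same computation for differences shows that $\mathcal F-\cV\omega$ has Lipschitz constant at most $Ct^{2\nu}$ on $\mathcal B$.

Next, $\cV\omega=K_gf+\cV\mathcal L_t(z_1+\log h_1)$. By \eqref{Lt}, the last term has norm and Lipschitz constant at most $Ct^{1/2}$. Together with \eqref{close}, this shows that the map
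\begin{equation}\label{small}
\mathcal B\ni(f,z)\longmapsto\mathbf 1_T(\mathcal F-Kf)\in Y_T
\end{equation}
has supremum and Lipschitz constant tending to zero with $T$.

\smallskip
\noindent\textbf{Step 3: the remaining sources.} Put
$$
G_i=c_i\big((1-\chi)\rho\mu_1-E\big)+\sum_{j\ge2}a_{ij}\rho_j\mu_j .
$$
For $j\ge2$ we have $e^{c_ju_*}\asymp(t+d(\cdot,p))^{|c_j|\gamma}$. This function is bounded in $H^1\cap L^\infty$, and its integral is bounded below. Also $\int_Mh_1e^{u_1}\asymp t^{2-\gamma}$, and $u_*$ is bounded in $C^1$ on the support of $1-\chi$. Hence $(1-\chi)\mu_1$ and $\mu_2,\dots,\mu_n$ are uniformly bounded and uniformly Lipschitz as maps from $\mathcal B$ to $H^1(M)$. By \eqref{E}, $\|G_i(t)\|_{H^1}\le C|\log t|^{1/2}$.

\smallskip
\noindent\textbf{Step 4: the fixed point.} By Steps 2 and 3 and Proposition \ref{p:inv}, for small $T$ the equations
\begin{equation}\label{fix}
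f=R_T\mathbf 1_T(\mathcal F-Kf),\qquad z_i(t)=\int_t^TS(s-t)G_i(s)\,ds
\end{equation}
are the fixed point equations of a contraction of $\mathcal B$. Applying $\mathbf 1_T(I-K)$ to the first one, we see that $f=\mathcal F$ on $(0,T)$. By \eqref{F},
$$
\Box(u_*+w)=\chi\rho\mu_1+E,\qquad\Box z_i=G_i .
$$
Therefore $\Box u_i=\sum_ja_{ij}\rho_j\mu_j$, as required.

At time $T$ the data of $z$ vanish, and those of $w$ involve only the component of $f$ in $Z_T$. So the data of $u$ are smooth. Since $u$ is bounded on compact time intervals, the estimate $\|e^{u_j}\|_{H^k}\le C_k(1+\|u_j\|_{H^k})$ and Gronwall's lemma show that $u$ is smooth on $(0,T]\times M$.

Finally, $u_i-c_iu_*$ is bounded in $H^1\cap L^\infty$, and the mean of $u_*$ is bounded. This gives (1). It also gives (3), because $y\cdot\n U\to-\gamma$. Assertion (2) follows from \eqref{F}, since $\omega\to0$ locally uniformly and $\zeta\to\rho$.
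\end{proof}

\begin{remark}
One may add to $z$ in \eqref{fix} any free wave with small data in $H^{3/2}\times H^{1/2}$. Thus the blow-up persists under every small perturbation of the data in this space, after a correction taken from a fixed finite-dimensional space of smooth data.
\end{remark}

\begin{proof}[Proof of Theorem \ref{th:main}]
Apply Theorem \ref{th:sys} to the matrix
$$
(a_{ij})=\begin{pmatrix}1&-a\\-a&a^2\end{pmatrix},
$$
exchanging the two indices if $\rho_2>8\pi/a^2$. The function $u_2+au_1$ is a free wave, and by construction its data vanish. Hence $u_2=-au_1$, and $u_1$ solves \eqref{eq}.
\end{proof}

\section{Blow-up in the critical case}\label{s:crit}

Let $\theta$ be the distance from the north pole $N$ of $\Sp^2$, and put
$$
x=\log\tan\frac\theta2,\qquad q=\cosh^{-2}x,\qquad Q=\log q,\qquad\Lambda=Q'+2=\frac4{1+e^{2x}} .
$$
In this section integrals and norms are taken with respect to $dx$ on $\R$. We write $F^b(x)=F(x+b)$. For axially symmetric functions and $\rho=8\pi$, equation \eqref{cy} is
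$$
qu_{tt}-u_{xx}=P-2q,\qquad P=\frac{4qe^u}{\int qe^u}.
$$
Its stationary solutions $Q^b-Q$ concentrate at $N$, at the scale $e^{-b}$, as $b\to\infty$. We also put
$$
L=|\log t|,\qquad\kappa=t^{-2}L^{-3/4}.
$$

\subsection{The radiation}

\begin{lemma}\label{l:rad}
There is an axially symmetric free wave $\phi$ of finite energy on $\Sp^2$ such that, for small $t>0$ and $\theta\le t/2$,
$$
\phi_\theta\asymp\kappa\theta,\qquad|\phi_{t\theta}|\le C\kappa\theta/t,\qquad|\phi_t(t,N)|\le C/t .
$$
\end{lemma}

\begin{proof}
At $t=0$ take zero velocity, and a position which equals $4|\log\theta|^{1/4}$ near $N$ and is smooth elsewhere. These data have finite energy. The functions
$$
\phi^{(t)}(\tau,y)=L^{3/4}\big(\phi(t\tau,\exp_Nty)-4L^{1/4}\big)
$$
are free waves for metrics which converge smoothly to the flat one as $t\to0$. Their initial positions converge to $-\log|y|$ in $L^1_{loc}(\R^2)$ and in $C^\infty_{loc}(\R^2\setminus\{0\})$.

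Split the data into a part supported in $|y|<1/4$ and a smooth part. By Hadamard's construction, the wave kernel is smooth inside the light cone and depends smoothly on the metric there. Hence $\phi^{(t)}$ converges in $C^\infty$ near $\{\tau=1,\ |y|\le1/2\}$ to the flat wave with data $(-\log|y|,0)$. Inside the cone this wave is
$$
-\log\big(\tau+\sqrt{\tau^2-|y|^2}\big).
$$
At $\tau=1$ its radial derivative is comparable to $|y|$ for $|y|\le1/2$. All these functions are smooth and radial there, so the estimates follow.
\end{proof}

We write $u=\phi+v$, $W=v+Q$ and $\varphi=\phi-\phi(t,N)$. The equation becomes
\begin{equation}\label{W}
qW_{tt}-W_{xx}=P,\qquad P=\frac{4e^{W+\varphi}}{\int e^{W+\varphi}} .
\end{equation}

\subsection{Modulation and virial estimates}

Given a small $\e>0$, choose $Z\in C_c^\infty(\R)$ with
$$
\int Z=0,\qquad\int|Z-e^{2x}\Lambda|^2e^{-2x}\le\e^2 .
$$
This is possible because the integral is an unbounded functional on $L^2(e^{-2x}dx)$. Since $\int e^{2x}\Lambda^2=8$, we have $\int Z\Lambda=8+O(\e)$. By the implicit function theorem, as long as $v$ stays near the stationary family we can write
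\begin{equation}\label{dec}
W=Q^b+w+c(t),\qquad\int q^bw=\int Z^bw=0,
\end{equation}
with $b=b(t)$ of class $C^1$. Set
$$
\delta=e^{-b},\qquad\omega=\sqrt{\kappa b},\qquad\Pi=\delta^2\omega^2,\qquad\cK=\int qv_t^2 .
$$
We work under the assumptions
\begin{equation}\label{reg}
t\le t_0,\qquad b\ge L^{9/8},\qquad\|w_x\|_2^2\le\delta .
\end{equation}
Below, $o(1)$ denotes a quantity which tends to zero with $t_0$, uniformly under \eqref{reg}. Constants without a subscript $Z$ or $R$ do not depend on $Z$, nor on the number $R$ introduced later. Note that
$$
L=o(b),\qquad t^{-1}=o(\omega),\qquad\delta^2t^{-2}=o(\Pi),\qquad\Pi=o(\delta).
$$

Consider the Onofri functional
$$
\cJ=\frac12\int v_x^2+2\int qv-4\log\Big(\frac12\int qe^v\Big)=\frac12\int w_x^2-4\log\Big(\frac12\int q^be^w\Big).
$$
The second equality holds because $Q^b-Q$ is a critical point at level zero. The quadratic part of $\cJ$ is $\frac12\int w_x^2-\int q^bw^2$. By the spectrum of $\Sp^2$, this form is nonnegative when $\int q^bw=0$, and its kernel is spanned by $\tanh(x+b)$. As $\int Z\tanh x=-\frac12\int Z\Lambda\neq0$, we obtain under \eqref{reg}
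\begin{equation}\label{coer}
\cJ\ge c_Z\|w_x\|_2^2 .
\end{equation}
From \eqref{W} we get the energy identity
\begin{equation}\label{en}
\frac d{dt}\Big(\frac12\cK+\cJ-\mathcal I\Big)=-\int P\varphi_t,\qquad\mathcal I=4\log\frac{\int q^be^{w+\varphi}}{\int q^be^w}.
\end{equation}

\begin{lemma}\label{l:force}
Under \eqref{reg},
$$
\int P\varphi_x\ge c_1\Pi,\qquad|\mathcal I|\le C_1\Pi,\qquad\Big|\int P\varphi_t\Big|\le\frac{C\Pi}t .
$$
Moreover, for $R\ge1$,
\begin{equation}\label{tail}
\|P-2q^b\|_{L^2(x+b>R)}\le Ce^{-R}\|w_x\|_2+C\big(\Pi+\|w_x\|_2^2\big).
\end{equation}
\end{lemma}

\begin{proof}
We have $|w|\le C\|w_x\|_2(1+|x+b|^{1/2})$. In particular $w=o(1)$ on $|x+b|\le2b$. Let $x_*=\log\tan(t/4)=-L+O(1)$.

For $x\le x_*$, Lemma \ref{l:rad} gives $\varphi\asymp\varphi_x\asymp\kappa e^{2x}$ and $|\varphi_t|\le C\kappa e^{2x}/t$. Since $q^be^{2x}\asymp\delta^2\min(1,e^{4(x+b)})$,
$$
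\int_{x\le x_*}q^be^w\,\kappa e^{2x}\asymp\kappa\delta^2(b+x_*)\asymp\Pi .
$$
The $L^2$ norm of this integrand is also at most $C\Pi$.

For $x\ge x_*$, the finite energy of $\phi$ gives $|w|+|\varphi|\le C+C\sqrt{x-x_*}$. Hence
$$
q^be^{|w|+|\varphi|}\le C\delta^2t^{-2}e^{-\frac32(x-x_*)},\qquad q^{-1}\le Ct^{-2}e^{2(x-x_*)} .
$$
We also know that $\int\varphi_x^2+\int q\phi_t^2\le C$ and $|\phi_t(t,N)|\le C/t$. By the Cauchy--Schwarz inequality, this region contributes $O(\delta^2t^{-2})=o(\Pi)$ to $\int q^be^{w+\varphi}|\varphi_x|$, and $O(\delta^2t^{-3})=o(\Pi/t)$ to $\int q^be^{w+\varphi}|\varphi_t|$.

Combining the two regions, we see that $q^be^w(e^\varphi-1)$ has norm $O(\Pi)$ in $L^1$ and in $L^2$. Consequently
$$
\int q^be^{w+\varphi}=2+O(\Pi+\|w_x\|_2^2),
$$
and the first three estimates follow. So does \eqref{tail}, because the norm of $q^b(e^w-1)$ in $L^2(x+b>R)$ is at most $Ce^{-R}\|w_x\|_2$.
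\end{proof}

Let $\psi$ be smooth, with $\psi=1$ on $(-\infty,R]$, $\psi=0$ on $[3R,\infty)$ and $-1/R\le\psi'\le0$. The corrected virial functional is
$$
I=-\int qv_t\,\big(\Lambda^b+\psi^bw_x\big).
$$

\begin{lemma}\label{l:vir}
Under \eqref{reg}, for $t_0$ small,
\begin{gather}
|I|\le C\delta\sqrt\cK,\qquad-32\,\delta^2\dot b=I+O\big(\e\delta\sqrt\cK\big),\label{mod}\\
\dot I\ge(c_1-o(1))\,\Pi-\Big(\frac CR+o(1)\Big)\big(\cK+\|w_x\|_2^2\big).\label{vir}
\end{gather}
\end{lemma}

\begin{proof}
Differentiating $\int Z^b(W-Q^b)=0$ gives
$$
\big(8+O(\e)\big)\,\dot b=\int Z^bv_t .
$$
In the variable $y=x+b$ we have $q=4\delta^2e^{2y}(1+\delta^2e^{2y})^{-2}$. By dominated convergence and the choice of $Z$,
$$
\int q(\Lambda^b)^2=(32+o(1))\delta^2,\qquad\Big|4\delta^2\int Z^bv_t-\int q\Lambda^bv_t\Big|\le C\e\delta\sqrt\cK .
$$
Also $|\int qv_t\psi^bw_x|\le C_R\delta\sqrt\cK\,\|w_x\|_2=o(\delta\sqrt\cK)$. This proves \eqref{mod}. In particular $|\dot b|\le C\sqrt\cK/\delta$.

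We prove \eqref{vir} for smooth $\phi$ and $v$. The resulting identity for $\dot I$, integrated in time, extends to the present case by approximation in the energy space. Since $W_x\to\mp2$ as $x\to\pm\infty$, $P_x=P(W_x+\varphi_x)$ and $\int P=4$, we have the Pohozaev identity
$$
\int(W_{xx}+P)(W_x+2)=-8+8-\int P\varphi_x=-\int P\varphi_x .
$$
We also have
\begin{gather*}
\Lambda^b+\psi^bw_x=(W_x+2)-(1-\psi^b)w_x,\qquad W_{xx}+P=w_{xx}+P-2q^b,\\
\partial_t\big(\Lambda^b+\psi^bw_x\big)=\psi^bv_{tx}+\dot b\,(\psi')^bw_x+\dot b\,(1-\psi^b)(\Lambda')^b .
\end{gather*}
Using \eqref{W} and integrating by parts, we obtain
\begin{align*}
\dot I={}&\int P\varphi_x+\frac12\int(\psi')^bw_x^2+\int(1-\psi^b)(P-2q^b)w_x+\frac12\int(q\psi^b)_xv_t^2\\
&-\dot b\int q(\psi')^bv_tw_x-\dot b\int q(1-\psi^b)(\Lambda')^bv_t .
\end{align*}
The first and third terms are estimated by Lemma \ref{l:force}. The second is at least $-\|w_x\|_2^2/R$. The fourth is at least $-\cK/R$, because $q_x>0$ on the support of $\psi^b$. The fifth is bounded by $C_R\cK\|w_x\|_2=o(\cK)$. The last is bounded by $C|\dot b|\,\delta e^{-R}\sqrt\cK\le Ce^{-R}\cK$.
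\end{proof}

\subsection{Construction of the solution}

\begin{proof}[Proof of Theorem \ref{th:crit}]
Take $t_n\downarrow0$. Given $b(t_n)\ge|\log t_n|^{9/8}$, we solve \eqref{W} for increasing $t$, starting from
$$
v=Q^b-Q,\qquad v_t=-\omega\Lambda^b\qquad\text{at }t=t_n .
$$
Put $\xi=I/(\delta^2\omega)$. At the initial time, $w=0$, $\cK=(32+o(1))\Pi$ and $\xi=32+o(1)$.

\smallskip
\noindent\textbf{Step 1: the bootstrap.} Let $A=19+2C_1$ and $\xi_0=\min(1,\sqrt{c_1})$. We choose $\e$ small, then $R$ large, then $t_0$ small. We claim that, as long as $t\le t_0$ and $b\ge L^{9/8}$, the solution exists and satisfies
\begin{equation}\label{boot}
\|w_x\|_2^2\le\delta,\qquad\frac12\cK+\cJ\le A\Pi,\qquad\xi\ge\xi_0 .
\end{equation}
Suppose \eqref{boot} holds on an interval $[t_n,t]$. By \eqref{coer}, $\|w_x\|_2^2\le C_Z\Pi=o(\delta)$, which improves the first inequality. By \eqref{mod},
$$
|\xi|\le C,\qquad-\dot b=\Big(\frac\xi{32}+O(\e)\Big)\omega .
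$$
For $\e$ small this gives
\begin{equation}\label{speed}
-\dot b\asymp\omega .
\end{equation}
For $R$ large, \eqref{vir} gives $\dot I\ge c_1\Pi/2$. Since $\dot\omega/\omega=O(t^{-1}+\omega/b)=o(\omega)$, we find
$$
\dot\xi\ge\omega\Big(\frac{c_1}2-\xi\Big(\frac\xi{16}+O(\e)+o(1)\Big)\Big).
$$
The right-hand side is positive when $\xi=\xi_0$. So $\xi$ cannot reach $\xi_0$.

Finally, \eqref{speed} gives $\dot\Pi\ge c\,\omega\Pi$. Hence $\Pi$ increases, and $\int_{t_n}^t\Pi(s)\,ds/s=o(\Pi(t))$. By \eqref{en} and Lemma \ref{l:force},
$$
\frac12\cK+\cJ\le(17+C_1)\Pi(t_n)+(C_1+o(1))\Pi(t)\le(A-1)\Pi(t).
$$
All three inequalities are strictly improved. Since $b$ decreases, they also bound the energy norm of the solution. This proves the claim.

\smallskip
\noindent\textbf{Step 2: the choice of $b(t_n)$.} By \eqref{speed},
\begin{equation}\label{ode}
-\frac d{dt}\sqrt b\asymp t^{-1}L^{-3/8}.
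\end{equation}
Moreover $-\dot b\ge c\,t^{-1}L^{3/16}$, so $b-L^{9/8}$ is strictly decreasing as long as it is nonnegative.

Consider the set of initial values $b(t_n)$ for which $b>L^{9/8}$ on all of $[t_n,t_0]$. It is open, it contains all large numbers by \eqref{ode}, and it does not contain $|\log t_n|^{9/8}$. We take for $b(t_n)$ its infimum. By continuous dependence, the corresponding solution $v_n$ has $b\ge L^{9/8}$ on $[t_n,t_0]$, with equality somewhere. By monotonicity, equality occurs at $t_0$. Integrating \eqref{ode} from $t_0$, we obtain, uniformly in $n$,
\begin{equation}\label{b}
\sqrt{b(t)}-|\log t_0|^{9/16}\asymp L^{5/8}-|\log t_0|^{5/8},\qquad t_n\le t\le t_0 .
\end{equation}

\smallskip
\noindent\textbf{Step 3: the limit.} Subtract from $v_n$ its mean, which is affine in $t$. By \eqref{boot} and \eqref{b}, $(v_n,\partial_tv_n)$ is bounded in $H^1(\Sp^2)\times L^2(\Sp^2)$ on each interval $[t,t_0]$ with $t>0$. The parameters $b$ are uniformly Lipschitz there.

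Along a subsequence, the parameters converge, and $v_n\to v$ in $L^2(\Sp^2)$, locally uniformly in $t$. By the Moser--Trudinger inequality, $e^{v_n+\phi}$ is bounded in $L^4(\Sp^2)$, so it converges to $e^{v+\phi}$ in $L^2(\Sp^2)$. Duhamel's formula shows that $u=\phi+v$ is a finite energy solution of \eqref{cy} on $(0,t_0]$.

The decomposition \eqref{dec} and the bounds \eqref{reg} and \eqref{b} pass to the limit. Hence $b\asymp L^{5/4}$ as $t\to0$. Since $\|(Q^b-Q)_x\|_2^2=16b+O(1)$, while $\|w_x\|_2$ and $\|\phi_x\|_2$ are bounded, the Dirichlet integral of $u$ is comparable to $L^{5/4}$. The proof of Lemma \ref{l:force} gives $\|P-2q^b\|_1\to0$, so the normalized density converges to the Dirac mass at $N$.
\end{proof}

\end{document}
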